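\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\vev}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Fractional conductivities from two measurements]{The global inverse fractional conductivity problem with two measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
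We prove that \emph{two} exterior measurements for the fractional conductivity equation determine a uniformly elliptic measurable conductivity in all of $\R^n$, for every $n\geq1$ and $0<s<1$. The exterior values may be any two nonzero test functions with disjoint supports, and the conductivity is unknown also in the measurement set. This disproves the conjecture of Covi, Railo and Zimmermann that finitely many measurements cannot suffice. The number two is optimal: on a measurement set compactly contained in the exterior, every single smooth exterior value admits two different conductivities with the same data. On the other hand, one explicit nonsmooth exterior value determines every conductivity. The main tool is an antilocality theorem for a nonlocal operator with analytic coefficients whose ellipticity may degenerate on a hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

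This article asks how many measurements are needed to recover the coefficient $\gamma$ in the fractional conductivity equation
\begin{equation}\label{eq:cond}
\begin{split}
\Div_s(\Theta_\gamma\cdot\nabla^su)&=0\quad\text{in }\Omega,\\
u&=f\quad\text{in }\Omega_e:=\R^n\setminus\overline\Omega.
\end{split}
\end{equation}
Throughout, $n\geq1$, $0<s<1$, and $\Omega\subset\R^n$ is open and bounded in one direction, that is, contained in a slab. A \emph{conductivity} is a function $\gamma\in L^\infty(\R^n)$ with a positive lower bound. We write $a=\gamma^{1/2}$ and let $K(x)=C_{n,s}|x|^{-n-2s}$ be the kernel of $(-\Delta)^s$. The equation is understood through the bilinear form
\[
B_\gamma(u,\phi)=\frac12\int_{\R^{2n}}a(x)a(y)K(x-y)(u(x)-u(y))(\phi(x)-\phi(y))\,dxdy.
\]
If $u_f$ solves \eqref{eq:cond}, the exterior Dirichlet-to-Neumann (DN) map is given by $\vev{\Lambda_\gamma f,\phi}=B_\gamma(u_f,\phi)$. One \emph{measurement} in an open set $W\subset\Omega_e$ is the distribution $\Lambda_\gamma f|_W$ for one exterior value $f$.

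Covi, Railo and Zimmermann \cite[Theorem 1.3]{CRZ} showed that the measurements for \emph{all} $f\in C_c^\infty(W)$ determine $\gamma$ in $\R^n$, provided that $s<n/2$, $a-1\in H^{2s,n/2s}\cap H^s$ and $\gamma\in C(W)$. The regularity was lowered in \cite{RZlow}. Uhlmann and Zimmermann \cite{UZ} recently proved the same for arbitrary conductivities, all $0<s<1$ and bounded $\Omega$. These proofs begin by recovering $\gamma|_W$ from an infinite sequence of exterior values for each point of $W$. It was conjectured in \cite[Section 2]{CRZ} that the global problem cannot be solved with one or with finitely many measurements. Our main result is that two are enough.

\begin{theorem}[Global uniqueness from two measurements]\label{thm:two}
Let $f,g\in C_c^\infty(\Omega_e)$ with $g\neq0$, and let $W\subset\Omega_e$ be an open set containing a point of $\partial(\supp f)\setminus\supp g$. If two conductivities satisfy
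\[
\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W\quad\text{and}\quad\Lambda_{\gamma_1}g|_W=\Lambda_{\gamma_2}g|_W,
\]
then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$. In particular, this holds for any two nonzero $f,g\in C_c^\infty(W)$ with disjoint supports.
\end{theorem}

Theorem~\ref{thm:two} contains the global uniqueness theorems of \cite{CRZ,RZlow,UZ}. The next result shows that the number of measurements cannot be reduced, whichever test function is used. It also shows that the condition on the supports cannot be replaced by linear independence.

\begin{theorem}[Counterexamples]\label{thm:counter}\leavevmode
\begin{enumerate}[(i)]
\item Let $W\Subset\Omega_e$ be a nonempty open set. For every $f\in C_c^\infty(W)$ there are conductivities $\gamma_1\neq\gamma_2$ with $\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W$.
\item Let $n\geq2$, $\Omega=\{|x|<1\}$ and $W=\{2<|x|<5\}$. There are linearly independent $f_1,\dots,f_n\in C_c^\infty(W)$ and conductivities $\gamma_1\neq\gamma_2$ with $\Lambda_{\gamma_1}f_i|_W=\Lambda_{\gamma_2}f_i|_W$ for all $i$.
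\end{enumerate}
In both cases one can arrange that $\gamma_j^{1/2}-1\in H^s(\R^n)$ and $\gamma_j\in C^N(\Omega_e)$, for any prescribed $N\in\N$.
\end{theorem}

The smoothness of $f$ is essential in (i).

\begin{theorem}[Global uniqueness from one rough measurement]\label{thm:rough}
Let $W\subset\Omega_e$ be open, $0\neq\chi\in C_c^\infty(W)$, and
\[
f(x)=\chi(x)\sum_{k=1}^\infty\frac{2^{-sk^3}}{k!}\cos(2^{k^3}x_1)\in C_c(W)\cap H^s(\R^n).
\]
If two conductivities satisfy $\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W$, then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:two} never uses the equation in $\Omega$. The domain and the exterior value $g$ may therefore be unknown, and may be different for the two conductivities (see Theorem~\ref{thm:cauchy}).
\end{remark}

\begin{remark}
Theorem~\ref{thm:counter} (i) does not cover sets $W$ that are unbounded or touch $\partial\Omega$, and we do not claim that its conductivities satisfy $a-1\in H^{2s,n/2s}$. We prove no stability estimates.
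\end{remark}

\subsection{Motivation and connection to the literature}

\subsubsection{Finitely many measurements}
The fractional Calder\'on problem was introduced in \cite{GSU}. For the fractional Schr\"odinger equation, one nonzero exterior value determines the potential \cite{GRSU}. Covi \cite{Covi} carried this over to conductivities that equal $1$ in $\Omega_e$, by a fractional Liouville reduction. The final steps of \cite{UZ} also need only one exterior value once $\gamma|_W$ is known. The difficulty in Theorem~\ref{thm:two} is thus that $\gamma|_W$ is an arbitrary unknown function. For the classical Calder\'on problem, results with one measurement restrict the unknown, for example to a finite dimensional class; see \cite{ASS} and its references.

Two ideas behind Theorem~\ref{thm:rough} are known. Oscillating inputs are used for boundary determination in \cite{KV,Brown}, and infinitely many experiments are packed into one irregular input in, for instance, \cite{HLO}.

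\subsubsection{Unique continuation and antilocality}
The unique continuation property (UCP) of $(-\Delta)^s$ goes back to Riesz \cite{Riesz}; see \cite{GSU,UZ} for the versions used in inverse problems. Liess \cite{Liess} proved antilocality for complex powers of elliptic operators with analytic coefficients. We need such a property for $h(-\Delta)^sh-(-\Delta)^s$ with $h$ analytic. This operator is not elliptic where $h=1$, which may happen exactly on the boundary of $\supp f$. The situation resembles the Holmgren theorem for Fuchsian equations of Baouendi and Goulaouic \cite{BG}, where flatness of the solution makes up for the degeneracy. We give a direct proof.

\subsubsection{Counterexamples}
Railo and Zimmermann \cite{RZcounter,RZlow} showed that uniqueness fails when the exterior values and the measurements are located in disjoint sets. We borrow from them the idea of taking $a-1$ to be $s$-harmonic in $\Omega$. Their conductivities agree in the measurement set. Ours must differ there, and this leads to a nonlinear equation in $W$.

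\subsection{Organization of the rest of the article}
Section~\ref{sec:outline} outlines the proof of the main theorem, and Section~\ref{sec:prelim} contains preliminaries. The antilocality result is proved in Section~\ref{sec:anti}. Theorems~\ref{thm:two}, \ref{thm:counter} and \ref{thm:rough} are proved in Sections~\ref{sec:two}, \ref{sec:counter} and \ref{sec:rough}, respectively.

\section{Outline of the proof of Theorem~\ref{thm:two}}\label{sec:outline}

Let $h=a_2/a_1$, and work in a small ball that is centred on $\partial(\supp f)$ and disjoint from $\supp g$.
\begin{enumerate}[(i)]
\item The measurement for $g$ shows that $h$ is a quotient of two real analytic functions, although $a_1$ and $a_2$ are only measurable.
\item Suppose that $h\not\equiv1$. We find a point of $\supp f$ and an analytic hypersurface $\{\rho=0\}$ through it such that $f=0$ for $\rho\le0$, and $h-1$ is a power of $\rho$ times a nonvanishing analytic function (Lemma~\ref{lem:geom}).
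\item The measurement for $f$ shows that $\int(h(x)h(y)-1)K(x-y)a_1(y)f(y)\,dy$ extends analytically from $\{\rho<0\}$ across the hypersurface.
\item High normal derivatives of this integral give a recursion for certain moments of $a_1f$. We deduce that the moments grow at most exponentially. This forces $f=0$ near the chosen point (Proposition~\ref{prop:anti}), a contradiction.
\item Hence $a_1=a_2$ in the ball. Two applications of the UCP, as in \cite{RZlow,UZ}, give $a_1=a_2$ in $\R^n$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{The bilinear form and the DN map}
Solutions and exterior values are real valued. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. The Poincar\'e inequality $\norm{u}_{L^2}\le C\norm{(-\Delta)^{s/2}u}_{L^2}$ holds on $\widetilde H^s(\Omega)$ \cite[Theorem 2.2]{RZunb}. By the Lax--Milgram theorem, each $f\in H^s(\R^n)$ has a unique solution $u_f\in f+\widetilde H^s(\Omega)$ with $B_\gamma(u_f,\phi)=0$ for all $\phi\in\widetilde H^s(\Omega)$.

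Let $U$ be open and $\phi\in C_c^\infty(U)$. We obtain two identities by splitting $\R^{2n}$ according to whether $x$ and $y$ lie in $U$. If $u\in H^s(\R^n)$ vanishes in $U$, then
\begin{equation}\label{eq:off}
B_\gamma(u,\phi)=-\int_U a\phi\,K*(au)\,dx.
\end{equation}
If $a_1=a_2$ in $U$ and $u_1,u_2\in H^s(\R^n)$ both equal $f$ in $U$, then
\begin{equation}\label{eq:on}
B_{\gamma_1}(u_1,\phi)-B_{\gamma_2}(u_2,\phi)=\int_Ua_1\phi\,\bigl[f\,K*(a_1-a_2)-K*(a_1u_1-a_2u_2)\bigr]dx.
\end{equation}

\subsection{Unique continuation}
We use the following result \cite[Theorem 1.2]{GSU}: if $u\in H^r(\R^n)$ for some $r\in\R$, and $u=(-\Delta)^su=0$ in a nonempty open set, then $u=0$. We also need a version for bounded functions. It is contained in \cite{UZ}; we include the classical argument by inversion.

\begin{lemma}\label{lem:ucp}
Let $w\in L^2(\R^n)+L^\infty(\R^n)$ vanish in an open set $U$. Then $K*w$ is real analytic in $U$. If $K*w=0$ in a nonempty open subset of $U$, then $w=0$.
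\end{lemma}

\begin{proof}
The integral extends holomorphically to a complex neighbourhood of each point of $U$. Suppose that $K*w=0$ near $0\in U$. Applying $\Delta^j$, and then differentiating and using induction on $|\beta|$, we get
\[
\int(x-y)^\beta|x-y|^{-n-2s-2j}w(y)\,dy=0\qquad\text{for }|\beta|\le j\text{ and }x\text{ near }0.
\]
Take $x=0$ and $j=|\beta|$. The finite measure $|y|^{-n-2s}w\,dy$ then annihilates all polynomials in $y/|y|^2$. This variable is bounded on the support of $w$, so the measure vanishes by the Weierstrass theorem.
\end{proof}

\section{Antilocality for a degenerate operator}\label{sec:anti}

\begin{proposition}\label{prop:anti}
Let $U_*$ be a ball centred at $x_*$. Let $\rho,\eta$ be real analytic near $\overline{U_*}$ with $\rho(x_*)=0$, $\nabla\rho(x_*)\neq0$ and $\eta(x_*)\neq0$. Let $\mu\in\N_0$, and assume that $h=1+\rho^\mu\eta$ is positive. Let $v$ be measurable on $U_*$ with $|v|\le C_N\max(\rho,0)^N$ for all $N\geq1$. Suppose that
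\[
F(x)=\int_{U_*}(h(x)h(y)-1)K(x-y)v(y)\,dy,\qquad\rho(x)<0,
\]
agrees near $x_*$ with a function that is real analytic in a full neighbourhood of $x_*$. Then $v=0$ a.e.\ near $x_*$.
\end{proposition}

We refer to the decay condition on $v$ as \emph{flatness}. In this section $\alpha=1+2s$ and $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. Constants $C$ are independent of $k,d,\delta$, the test functions and the summation indices. For $n=1$, the space $\R^{n-1}$ is a point of unit mass.

\subsection{Expansion of the kernel}
Choose analytic coordinates $\Phi$ with $\Phi(0)=x_*$ and $\rho(\Phi(y))=y_n$, and write $y=(y',r)$. In these coordinates the kernel of $F$ is
\[
\kappa(y,X)=q(y+X,y)\,K(\Phi(y+X)-\Phi(y)),\qquad X=x-y,
\]
where
\begin{equation}\label{eq:q}
q(x,y)=x_n^\mu\,\eta(\Phi(x))h(\Phi(y))+y_n^\mu\,\eta(\Phi(y)).
\end{equation}
For small $\ell,c>0$ let $\mathcal D=\{y\in\C^n:|y_i|<\ell\text{ for all }i\}$ and $\Gamma=\{X\in\C^n:|\operatorname{Im}X|<c|\operatorname{Re}X|\}$. For $y\in\mathcal D$, $X\in\Gamma$ and complex $\tau$ with $|\tau X|\le\ell$ we have $\Phi(y+\tau X)-\Phi(y)=\tau M(y,\tau X)X$, where the matrix $M$ is close to $D\Phi(0)$. Hence $Q=\sum_i(MX)_i^2$ has real part comparable to $|X|^2$. Expand $C_{n,s}\,q(y+\tau X,y)Q^{-n/2-s}$ in powers of $\tau$ and set $\tau=1$. This gives
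\begin{equation}\label{eq:hom}
\kappa(y,X)=\sum_{j\geq0}r^{\mu-j_*}\kappa_j(y,X)\quad\text{for }|X|<\ell,\qquad j_*:=\min(j,\mu).
\end{equation}
The factor $r^{\mu-j_*}$ comes from \eqref{eq:q}. Each $\kappa_j$ is holomorphic on $\mathcal D\times\Gamma$ and homogeneous of degree $j-n-2s$ in $X$. Cauchy's estimates and the maximum principle in $r$ give $|\kappa_j|\le C\ell^{-j}|X|^{j-n-2s}$. Therefore
\begin{equation}\label{eq:cauchy}
|\partial_{X_n}^l\kappa_j(y,X)|\le C^{j+l+1}\,l!\,|X|^{j-l-n-2s},\qquad X\in\R^n\setminus\{0\}.
\end{equation}
For $\beta\in\N_0^{n-1}$ and $J=j+|\beta|$, homogeneity and \eqref{eq:cauchy} show that
\begin{equation}\label{eq:cjb}
\int_{\R^{n-1}}w^\beta\,\partial_\eps^J\bigl[\kappa_j(y,(w,-\eps))\bigr]dw=\eps^{-\alpha}c_{j\beta}(y),\qquad\eps>0,
\end{equation}
where $c_{j\beta}$ is holomorphic on $\mathcal D$ and $|c_{j\beta}|\le C^{J+1}J!$. Since
\[
c_{00}(0)=\eta(x_*)(h(x_*)+1)\int_{\R^{n-1}}K(D\Phi(0)(w,-1))\,dw\neq0,
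\]
we may shrink $\ell$ so that $1/c_{00}$ is bounded on $\mathcal D$.

Restricting $v$ to $\Phi(\{|y|<\ell/16\})$ changes $F$ by a function analytic near $x_*$, so we assume that $v$ is supported there. Fix $r_0,d_0\in(0,\ell/16)$ so small that
\begin{equation}\label{eq:Fan}
|\partial_d^kF(\Phi(x',-d))|\le C^{k+1}k!\qquad\text{for }|x'|\le r_0,\ 0<d\le d_0,\ k\geq0.
\end{equation}
Let $\mathcal T_k$ be the space of $\phi\in C^k(\R^{n-1})$ supported in $\{|x'|\le r_0\}$, with the norm
\[
\norm{\phi}_k=\sum_{|\nu|\le k}\frac{(\ell/4)^{|\nu|}}{\nu!}\norm{\partial^\nu\phi}_{L^\infty}.
\]
We will use
\begin{equation}\label{eq:norms}
\norm{e\phi}_k\le C\sup|e|\,\norm{\phi}_k,\qquad\norm{\partial^\beta\phi/\beta!}_{k-|\beta|}\le(4/\ell)^{|\beta|}\binom{k}{|\beta|}\norm{\phi}_k,
\end{equation}
where $e(y')$ is holomorphic on $\{|y_i|<\ell\}$. The first bound follows from the Leibniz rule and Cauchy's estimates. The second follows from $\binom{\nu+\beta}{\beta}\le\binom{k}{|\beta|}$ for $|\nu+\beta|\le k$.

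\begin{lemma}\label{lem:expand}
Let $k\geq1$, $\phi\in\mathcal T_k$, $0<d\le d_0$, and let $y$ be real with $|y|<\ell/16$ and $r>0$. Then, with $\eps=r+d$,
\begin{multline*}
\partial_d^k\int\phi(x')\kappa(y,(x'-y',-\eps))\,dx'\\
=\sum_{J=0}^{k-1}\sum_{j+|\beta|=J}(-1)^{k-J}(\alpha)_{k-J}\,\eps^{J-k-\alpha}\,r^{\mu-j_*}c_{j\beta}(y)\frac{\partial^\beta\phi(y')}{\beta!}+E,
\end{multline*}
where $|E|\le C^{k+1}k!\,\eps^{-\alpha}\norm{\phi}_k$.
\end{lemma}

\begin{proof}
Write $X=(w,-\eps)$ with $w=x'-y'$. On the support of $\phi$ we have $|X|\le\ell/4$, and $\int_{\R^{n-1}}|X|^{-n-2s}dw=C\eps^{-\alpha}$. The sum of the terms $j\geq k$ in \eqref{eq:hom} is bounded by $C^{k+1}|X|^{k-n-2s}$ on $\Gamma\cap\{|X|\le\ell/2\}$. By Cauchy's estimate its $k$th derivative is bounded by $C^{k+1}k!\,|X|^{-n-2s}$ at real $X$ with $|X|\le\ell/4$. So it contributes only to $E$.

For $j<k$, replace $\phi(y'+w)$ on all of $\R^{n-1}$ by its Taylor polynomial of degree $k-j-1$. The error is at most $(4|w|/\ell)^{k-j}\norm{\phi}_k$, so by \eqref{eq:cauchy} it contributes only to $E$. The integral of each monomial is found by differentiating \eqref{eq:cjb} a further $k-J$ times.
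\end{proof}

\subsection{Moment estimates}
Put $V=r^\mu c_{00}\,(v\circ\Phi)\,|\det D\Phi|$, and define
\[
M_k(d,\phi)=\int(r+d)^{-k-\alpha}\phi(y')V(y)\,dy,\qquad N_k=\sup_{0<d\le d_0}\ \sup_{\norm{\phi}_k\le1}|M_k(d,\phi)|.
\]
By flatness every $N_k$ is finite. For $0<\delta\le\min(1,\ell/4)$ let $S_k=\max_{0\le l\le k}\delta^lN_l$.

\begin{lemma}\label{lem:weights}
Let $p,i\in\N_0$ with $p+i\le k$, let $e$ be holomorphic on $\mathcal D$ with $|e|\le1$, and let $\psi\in\mathcal T_{p+i}$. Then for $0<d\le d_0$,
\[
\Bigl|\int(r+d)^{-p-\alpha}r^{-i}e(y)\psi(y')V(y)\,dy\Bigr|\le C(1+S_k)\,\delta^{-p-i}\norm{\psi}_{p+i}.
\]
\end{lemma}

\begin{proof}
For $b>0$, differentiating $\theta^b(r+\theta d)^{-b}$ in $\theta$ gives
\[
r^{-1}(r+d)^{-b}=\int_0^1(r+\theta d)^{-b-1}\,b\theta^{b-1}\,d\theta.
\]
The right side is an average with respect to a probability measure. Applying this $i$ times reduces the claim to the case $i=0$, with $p+i$ in place of $p$.

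For $i=0$, expand $e=\sum_{l\ge0}e_l(y')(r+d)^l$, where $|e_l|\le(2/\ell)^l$. If $l\le p$, the $l$th term is $M_{p-l}(d,e_l\psi)$. By \eqref{eq:norms} and $\delta\le\ell/4$ it is at most $C2^{-l}S_k\delta^{-p}\norm{\psi}_p$. If $l>p$, we use $r+d\le\ell/4$ and $r^{-\alpha}V\in L^1$ to bound the term by $C2^{-l}\delta^{-p}\norm{\psi}_{L^\infty}$. Summing over $l$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
\emph{Step 1: the moments grow at most exponentially.} Integrate the identity of Lemma~\ref{lem:expand} against $(v\circ\Phi)|\det D\Phi|$. By \eqref{eq:Fan} the left side is at most $C^{k+1}k!\norm{\phi}_k$. The term $J=0$ is $(-1)^k(\alpha)_kM_k(d,\phi)$. We divide by $(\alpha)_k\geq k!$ and use $(\alpha)_{k-J}/(\alpha)_k\le(k-J)!/k!$. To the terms with $J\geq1$ we apply Lemma~\ref{lem:weights} with $p=k-J$, $i=j_*$, $e$ a multiple of $c_{j\beta}/c_{00}$, and $\psi=\partial^\beta\phi/\beta!$. This is allowed because $p+i\le k-|\beta|$. Using \eqref{eq:norms}, we obtain
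\[
\delta^kN_k\le C(C\delta)^k+(1+S_k)\sum_{J=1}^{k-1}\sum_{j+|\beta|=J}C^J\delta^{J-j_*}\binom{k}{|\beta|}\binom{k}{J}^{-1}.
\]
If $J=j_*$, then $\beta=0$ and $J\le\mu$. Since $\binom kJ\geq k$, these terms add up to at most $C/k$.

In all other terms $J-j_*\geq\max(1,J-\mu)$. The quotient of binomial coefficients is at most $1$ if $J\le k/2$, and at most $2^k\le4^J$ otherwise. There are at most $n^J$ pairs $(j,\beta)$ for each $J$. So these terms add up to at most $C\delta$ when $\delta$ is small.

We can thus fix $\delta>0$ and $k_0$ such that $\delta^kN_k\le1+S_k/2$ for all $k\geq k_0$. As $S_k$ is finite, induction gives $S_k\le\max(S_{k_0},2)$ for all $k$. Hence, with this fixed $\delta$,
\begin{equation}\label{eq:moments}
|M_k(d,\phi)|\le C\delta^{-k}\norm{\phi}_k\qquad(k\geq0,\ 0<d\le d_0,\ \phi\in\mathcal T_k).
\end{equation}

\emph{Step 2: conclusion.} Let $\vartheta(y')=\max(1-|y'|^2/r_0^2,0)$ and let $P(y')$ be a polynomial. Then $P\vartheta^{k+1}\in\mathcal T_k$, and the Leibniz rule gives $\norm{P\vartheta^{k+1}}_k\le C_PC_1^k$ with $C_1$ independent of $P$. Fix $d\in(0,d_0]$ with $C_1d/\delta\le1/2$, and put
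\[
\Theta(y)=\frac{d\,\vartheta(y')}{r+d}\in[0,1]\qquad(r>0).
\]
Let $\nu_P$ be the image under $\Theta$ of the finite measure $P\vartheta\,(r+d)^{-\alpha}V\,dy$. Its $k$th moment is $d^kM_k(d,P\vartheta^{k+1})$, which is $O(2^{-k})$ by \eqref{eq:moments}. So the Cauchy transform of $\nu_P$ extends holomorphically to $\{|z|>1/2\}$, and $\nu_P$ vanishes on $(1/2,1]$.

This holds for every $P$, and $(y',\Theta)$ are coordinates on $\{\vartheta>0,\ r>0\}$. By the Weierstrass theorem, $V=0$ a.e.\ in $\{\Theta>1/2\}$. This set contains all points near $0$ with $r>0$.
\end{proof}

\section{Uniqueness from two measurements}\label{sec:two}

We first find a point at which Proposition~\ref{prop:anti} applies. By a \emph{unit} we mean a real analytic function that does not vanish at the point under consideration.

\begin{lemma}\label{lem:geom}
Let $U$ be an open ball. Let $f\in C^\infty(U)$ be nonzero and vanish in a nonempty open subset of $U$, and let $p\not\equiv0$ be real analytic in $U$. Then there are $x_*\in\supp f$, $\nu\in\N_0$ and a function $\rho$ analytic near $x_*$, with $\rho(x_*)=0$ and $\nabla\rho(x_*)\neq0$, such that the following holds near $x_*$: $f=0$ on $\{\rho\le0\}$, and $p$ is $\rho^\nu$ times a unit.
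\end{lemma}

\begin{proof}
Let $E=\supp f$; supports and boundaries are taken relative to $U$. Suppose first that $p\neq0$ at some point of $\partial E$. Take $z\notin E$ very close to this point, and let $x_*\in E$ be nearest to $z$. Then $\rho=|x-z|^2-|x_*-z|^2$ and $\nu=0$ have the required properties.

Suppose now that $p=0$ on $\partial E$. Both $E$ and $U\setminus E$ have interior points. After a rigid motion we find a cylinder $D\times[0,l]\subset U$, with $D\subset\R^{n-1}$ a ball, whose top lies in $E$ and whose bottom lies in $\{p\neq0\}\setminus E$. For $x'\in D$ let $t(x')$ be the least $t\in[0,l]$ with $(x',t)\in E$. Then $p(x',\cdot)$ has a zero of finite order at $t(x')$.

For each $\nu\geq1$, the set $\{\partial_n^{\nu-1}p=0,\ \partial_n^\nu p\neq0\}$ is covered by countably many analytic graphs over balls. Hence there are one such graph $x_n=\psi(x')$, one $\nu$, and a set $D_0\subset D$ of positive outer measure on which $t=\psi$ and the order of the zero is $\nu$. The analytic functions $(\partial_n^ip)(x',\psi(x'))$ with $i<\nu$ vanish on $D_0$, and so they vanish identically.

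Take $x_*=(x',\psi(x'))$ with $x'\in D_0$, and $\rho=x_n-\psi(x')$. Near $x_*$ the function $p$ is $\rho^\nu$ times a unit, so $\partial E\subset\{\rho=0\}$ there. The side $\{\rho<0\}$ is locally connected, avoids $\partial E$, and contains points outside $E$ by the minimality of $t(x')$. It is therefore disjoint from $E$ near $x_*$.
\end{proof}

We prove Theorem~\ref{thm:two} in a form that involves only local Cauchy data.

\begin{theorem}\label{thm:cauchy}
Let $U$ and $f$ be as in Lemma~\ref{lem:geom}. Let $\gamma_1,\gamma_2$ be conductivities, and let $u_j,w_j\in H^s(\R^n)$ satisfy $u_1=u_2=f$ and $w_1=w_2=0$ in $U$, with $w_1\neq0$. If
\[
B_{\gamma_1}(u_1,\phi)=B_{\gamma_2}(u_2,\phi)\quad\text{and}\quad B_{\gamma_1}(w_1,\phi)=B_{\gamma_2}(w_2,\phi)
\]
for all $\phi\in C_c^\infty(U)$, then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
\end{theorem}

\begin{proof}
Let $h=a_2/a_1$ and $G_j=K*(a_jw_j)$. By Lemma~\ref{lem:ucp}, the $G_j$ are analytic in $U$ and $G_1\not\equiv0$. By \eqref{eq:off}, $G_1=hG_2$ a.e.\ in $U$. In particular $G_2\not\equiv0$.

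We claim that $G_1=G_2$. If not, apply Lemma~\ref{lem:geom} to $p=G_2(G_1-G_2)$. Divide each of the two factors by the highest possible power of $\rho$. Neither quotient vanishes identically on $\{\rho=0\}$, so neither does their product. This product is then the unit of Lemma~\ref{lem:geom}, and both quotients are units. Thus, a.e.\ in a small ball $U_*$ centred at $x_*$,
\[
h-1=\frac{G_1-G_2}{G_2}=\rho^\mu\eta
\]
with a unit $\eta$ and an integer $\mu$. Since $h$ is bounded above and below by positive constants, $\mu\geq0$ and the analytic representative of $h$ is positive.

In $U_*\cap\{\rho<0\}$ we have $u_1=u_2=0$, so \eqref{eq:off} gives $K*(a_1u_1)=h\,K*(a_2u_2)$ there. With $v=a_1f$, this reads
\[
\int_{U_*}(h(x)h(y)-1)K(x-y)v(y)\,dy=K*(\mathbf 1_{U_*^c}a_1u_1)(x)-h(x)\,K*(\mathbf 1_{U_*^c}a_2u_2)(x).
\]
The right side is analytic in $U_*$. The function $v$ is flat, because $f$ is smooth and vanishes for $\rho\le0$. Proposition~\ref{prop:anti} gives $f=0$ near $x_*$, which contradicts $x_*\in\supp f$. This proves the claim, and so $a_1=a_2$ a.e.\ in $U$.

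Now \eqref{eq:on} yields
\begin{equation}\label{eq:final}
f\,K*(a_1-a_2)=K*(a_1u_1-a_2u_2)\quad\text{in }U.
\end{equation}
On an open set where $f=0$, Lemma~\ref{lem:ucp} gives $a_1u_1=a_2u_2$ in $\R^n$. Then $K*(a_1-a_2)=0$ on $\{f\neq0\}$, and Lemma~\ref{lem:ucp} gives $a_1=a_2$ in $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take a ball $U\subset W\setminus\supp g$ centred at a point of $\partial(\supp f)$. Apply Theorem~\ref{thm:cauchy} to the solutions $u_j,w_j$ of \eqref{eq:cond} with conductivity $\gamma_j$ and exterior values $f,g$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We reduce the equality of two measurements to a quadratic equation in $W$, whose right side can be varied by changing the conductivities outside $W$. We then solve this equation by an open mapping theorem. We write $\Psi^r$ for the real pseudodifferential operators on $\R^n$ with symbols in $S^r_{1,0}$, and use their standard calculus \cite[Section 18.1]{Hor}.

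\subsection{Three auxiliary lemmas}
Let $G\colon L^2(\Omega)\to\widetilde H^s(\Omega)$ be the solution operator of $(-\Delta)^s$ in $\Omega$. For a distribution $\psi$ with compact support in $\Omega_e$, put
\[
P\psi=\psi+G\bigl((K*\psi)|_\Omega\bigr),\qquad\Lambda\psi=((-\Delta)^sP\psi)|_{\Omega_e}.
\]
For $\psi\in H^s$, these are the solution and the DN map for $\gamma=1$. We have $\Lambda=(-\Delta)^s-R$, where $R$ has the smooth symmetric kernel
\[
R(x,y)=\bigl(K(x-\cdot),GK(y-\cdot)\bigr)_{L^2(\Omega)},\qquad x,y\in\Omega_e.
\]
By the weak maximum principle, $R(x,y)\geq0$, and $\min(0,\inf\psi)\le P\psi\le\max(0,\sup\psi)$ for bounded $\psi\in H^s$. Outside $\supp\psi$, the function $-\Lambda\psi$ is given by the positive kernel $H(x,y)=K(x-y)+R(x,y)$. Applying the UCP to $P\psi$ gives
\begin{equation}\label{eq:ucpL}
\psi=\Lambda\psi=0\text{ in a nonempty open subset of }\Omega_e\quad\Longrightarrow\quad\psi=0.
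\end{equation}
Below, $H^r(W)$ is the space of restrictions to $W$, with the quotient norm.

\begin{lemma}[Runge approximation]\label{lem:runge}
Let $W\Subset\Omega_e$ and let $O\subset\Omega_e\setminus\overline W$ be nonempty and open. Then $\{\Lambda\omega|_W:\omega\in C_c^\infty(O)\}$ is dense in $H^r(W)$ for every $r$.
\end{lemma}

\begin{proof}
An annihilating functional is a distribution $\psi$ supported in $\overline W$. By symmetry $\Lambda\psi=0$ in $O$, so $\psi=0$ by \eqref{eq:ucpL}.
\end{proof}

The next lemma is the Liouville reduction of \cite{Covi} with zero potential in $\Omega$.

\begin{lemma}\label{lem:liouville}
Let $m\in C_c^2(\Omega_e)$ with $m>-1$, and let $a=1+Pm$. Then $\gamma=a^2$ is a conductivity, and for $f\in C_c^\infty(\Omega_e)$,
\[
\Lambda_\gamma f=(1+m)\bigl(\Lambda f+[\Lambda,f]m\bigr)\quad\text{in }\Omega_e.
\]
\end{lemma}

\begin{proof}
The maximum principle gives the bounds on $a$. Expanding the integrands shows that, for $u,\phi\in H^s\cap L^\infty$,
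\begin{equation}\label{eq:liou}
B_\gamma(u,\phi)=B_1(au,a\phi)-B_1(Pm,au\phi).
\end{equation}
Multiplication by $a^{\pm1}\in1+(H^s\cap L^\infty)$ preserves $\widetilde H^s(\Omega)\cap L^\infty$. To see this, approximate an element of that space by uniformly bounded Lipschitz functions with compact support in $\Omega$. Their products with $a^{\pm1}$ are bounded in $\widetilde H^s(\Omega)$ and converge in $L^2$.

Hence $u=P(af)/a$ lies in $f+\widetilde H^s(\Omega)$. For $\phi\in C_c^\infty(\Omega)$ both terms on the right of \eqref{eq:liou} vanish, so $u=u_f$. For $\phi\in C_c^\infty(\Omega_e)$, \eqref{eq:liou} gives $\Lambda_\gamma f=a(\Lambda(af)-f\Lambda m)$, and $a=1+m$ in $\Omega_e$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $r\geq1$ and $V\in C_b^\infty(\R^n)$ with $\inf V>0$. Assume one of the following:
\begin{enumerate}[(i)]
\item $L=A+\kappa V$, where $A\in\Psi^1$, $A+A^*\in\Psi^0$, and $\kappa$ is large depending on $A,V,r$;
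\item $L=A+V$, where $A\in\Psi^t$ with $t<1$, $A+A^*\in\Psi^{t-1}$, and $\inf V>\norm{A+A^*}_{L^2\to L^2}$.
\end{enumerate}
Then for each $e\in H^r$ the equation $Lw=e$ has a unique solution $w\in H^1$, and $\norm{w}_{H^r}\le C\norm{e}_{H^r}$.
\end{lemma}

\begin{proof}
Let $J=\vev{D}^r$ and $(u,w)_*=(Ju,Jw)_{L^2}+M(u,w)_{L^2}$. The operator $JVJ^{-1}-V$ has order $-1$. The symmetric part of $JAJ^{-1}$ has order $0$ in case (i) and negative order in case (ii). Terms of negative order are absorbed by interpolation when $M$ is large. Choosing first $M$ and then, in case (i), $\kappa$, we get $(Lw,w)_*\geq c\,(w,w)_*$ for all Schwartz functions $w$. The Galerkin method, with a sequence dense in the Schwartz space, gives a solution with the stated bound. Uniqueness follows from $(Lw,w)_{L^2}\geq c\norm{w}_{L^2}^2$ for $w\in H^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter} (i)}
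The case $f=0$ is trivial. Replacing $f$ by $-f$ if necessary, we assume that $\max f>0$.

\emph{Step 1: the equation.} Choose a compact set $S\subset\Omega_e$ containing $\overline W$ in its interior, a ball $O\Subset\Omega_e\setminus S$, and $\zeta\in C_c^\infty(\Omega_e\setminus\overline O)$ equal to $1$ near $S$. Put
\[
T=\zeta[\Lambda,f]\zeta,\qquad t_0=\zeta\Lambda f,\qquad Z=\nabla f\cdot\nabla,\qquad\sigma=2-2s.
\]
The principal symbol of $T$ is $-2is|\xi|^{-\sigma}\xi\cdot\nabla f$. Hence
\begin{equation}\label{eq:symbol}
A:=\vev{D}^\sigma T=-2sZ+A_0,\qquad A_0\in\Psi^0.
\end{equation}
In particular $T\in\Psi^{1-\sigma}$ and $T+T^*\in\Psi^{-\sigma}$. Fix $k>n/2+N+2$ and define the Hilbert spaces
\[
Y=H^{k+\sigma}(\R^n),\qquad X=\{w\in H^k(\R^n):\supp w\subset S,\ Zw\in H^k\},\qquad X'=X\cap Y.
\]
The space $Y$ is an algebra, and so is $X$ because $Z$ is a derivation. By \eqref{eq:symbol}, $T\colon X\to Y$ is bounded. Thus
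\[
\mathcal B(m,b)=T((1+m)b)+b\,(t_0+Tm)
\]
is a continuous polynomial map $X\times X'\to Y$. It suffices to find $m\in X$ with $m>-1$, $b\in X'\setminus\{0\}$ and $\omega\in C_c^\infty(O)$ such that
\begin{equation}\label{eq:goal}
\mathcal B(m,b)=f\Lambda\omega\quad\text{in }W.
\end{equation}
Indeed, let $m_\pm=m\pm\eps((1+m)b+\omega)$ with $\eps>0$ small, and $\gamma_\pm=(1+Pm_\pm)^2$. These conductivities are distinct and have the asserted regularity. By Lemma~\ref{lem:liouville},
\[
\Lambda_{\gamma_+}f-\Lambda_{\gamma_-}f=2\eps(1+m)\bigl(\mathcal B(m,b)-f\Lambda\omega\bigr)\quad\text{in }W.
\]

\emph{Step 2: a base point.} By Sard's theorem there is a nondegenerate interval $I=[c_1,c_2]\subset(0,\max f)$ of regular values of $f$. Let $\beta\geq0$ be a nonzero test function supported in $\{c_1<f<c_2\}$. For $x\in S\setminus\supp\beta$ we have $T\beta(x)=\int H(x,y)(f(x)-f(y))\beta(y)\,dy$. Therefore
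\begin{equation}\label{eq:sign}
T\beta>0\text{ on }S_+:=S\cap\{f\geq c_2\},\qquad T\beta<0\text{ on }S_-:=S\cap\{f\le c_1\}.
\end{equation}
Let $m_0=\tau\beta$ and $V_0=t_0+Tm_0$. For large $\tau$ we can choose $V_\pm\in C_b^\infty(\R^n)$ with
\[
V_\pm=V_0\text{ on }S_\pm,\qquad\inf(\pm V_\pm)>\norm{T+T^*}_{L^2\to L^2}.
\]
Put $U_j=\{\dist(f,I)<j\delta\}$ for $j=1,2,3$. We take $\delta\in(0,c_1/3)$ so small that $\nabla f\neq0$ on $\overline{U_3}$.

Take $b_*\in C_c^\infty(W)$ equal to $1$ on $U_3$. Take a cutoff $0\le\chi\le1$ supported in $S\cap\{f<c_1-3\delta\}$ and equal to $1$ near $\overline W\cap\{f\le0\}$. By Lemma~\ref{lem:solve} (ii), applied for every $r$ and with both signs reversed, the equation
\[
(\chi T\chi+V_-)w=-\mathcal B(m_0,b_*)
\]
has a smooth solution. Set $b_0=b_*+\chi w$. Then $b_0=1$ on $U_3$. Since $m_0\chi=0$, the smooth function $e_0=\mathcal B(m_0,b_0)$ vanishes where $\chi=1$. So $e_0/f$ extends smoothly to a neighbourhood of $\overline W$, and Lemma~\ref{lem:runge} gives
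\begin{equation}\label{eq:closure}
e_0|_W\in\overline{\{f\Lambda\omega|_W:\omega\in C_c^\infty(O)\}}\quad\text{in }H^{k+\sigma}(W).
\end{equation}

\emph{Step 3: the linearization has closed range of finite codimension in $H^{k+\sigma}(W)$.} The derivative of $\mathcal B$ at $(m_0,b_0)$ is
\[
\mathcal L(m',b')=T(b_0m')+b_0Tm'+T((1+m_0)b')+V_0b'.
\]
Given $e\in Y$, we construct an approximate solution of $\mathcal L(m',b')=e$. We use $m'$ near the zeros of $V_0$ and $b'$ elsewhere. A \emph{remainder} is a term that depends linearly and boundedly on $e$, with values in $H^{k+\sigma+\min(1,\sigma)}(\R^n)$.

Take $\theta\in C_c^\infty(U_3)$ equal to $1$ on $U_2$, and $\theta'\in C_c^\infty(U_2)$ equal to $1$ on $U_1$. Take $V\in C_b^\infty$ with $\inf V>0$ and $V=2s|\nabla f|^2$ on $U_3$. For a fixed large $\kappa$, Lemma~\ref{lem:solve} (i) gives $w\in H^k$ with
\[
(A+\kappa V)w=\tfrac12\exp(\kappa f)\vev{D}^\sigma e.
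\]
By \eqref{eq:symbol}, $Zw\in H^k$. Hence $m'=\theta\exp(-\kappa f)w$ belongs to $X$, and
\[
Am'=\tfrac12\theta\vev{D}^\sigma e-2s(Z\theta)\exp(-\kappa f)w+[A_0,\theta\exp(-\kappa f)]w.
\]
Apply $2\theta'\vev{D}^{-\sigma}$ to this identity. The support of $\theta'$ is disjoint from those of $1-\theta$ and $Z\theta$, and the commutator has order $-1$. Since $b_0=1$ on $U_3$, we obtain
\[
\theta'\mathcal L(m',0)=2\theta'Tm'=\theta'e+\text{remainder}.
\]

Let $e'=(1-\theta')(e-\mathcal L(m',0))\in Y$. By Lemma~\ref{lem:solve} (ii) there are $w_\pm\in Y$ with $(T+V_\pm)w_\pm=e'$. Then $Tw_\pm\in Y$, so $Zw_\pm\in H^k$ by \eqref{eq:symbol}. Take cutoffs $\chi_\pm$ supported in $S_\pm$ with $\chi_++\chi_-=1$ on $W\setminus U_1$. Then $b'=\chi_+w_++\chi_-w_-$ belongs to $X'$, and $m_0b'=0$. Thus
\[
\mathcal L(0,b')=(T+V_0)b'=(\chi_++\chi_-)e'+[T,\chi_+]w_++[T,\chi_-]w_-.
\]
The commutators have order $-\sigma$, and $(\chi_++\chi_-)e'=e'$ in $W$. Altogether, $\mathcal L(m',b')=e+\text{remainder}$ in $W$.

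We compose this construction with the minimal norm extension $H^{k+\sigma}(W)\to Y$. As $W$ is bounded, remainders then define compact operators on $H^{k+\sigma}(W)$. So the range of $\mathcal L$ contains the range of a compact perturbation of the identity, which proves the claim.

\emph{Step 4: conclusion.} Let $\psi\in H^{k+\sigma}(W)^*$ annihilate the range of $\mathcal L$ and all $f\Lambda\omega$ with $\omega\in C_c^\infty(O)$. Then $\psi$ is a distribution supported in $\overline W$, and $f\psi=0$ by Lemma~\ref{lem:runge}. For $b'\in C_c^\infty(\{f\neq0\})$ we get
\[
0=\vev{\psi,\mathcal L(0,b')}=\vev{\Lambda\psi,f(1+m_0)b'}.
\]
So $\psi=\Lambda\psi=0$ in $\{f\neq0\}$, and $\psi=0$ by \eqref{eq:ucpL}.

Together with Step 3, this gives a finite dimensional space $E\subset C_c^\infty(O)$ such that the map
\[
X\times X'\times E\to H^{k+\sigma}(W),\qquad(m,b,\omega)\mapsto(\mathcal B(m,b)-f\Lambda\omega)|_W,
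\]
has a surjective derivative at $(m_0,b_0,0)$. By the theorem of Graves \cite{Graves}, a $C^1$ map of Banach spaces with surjective derivative at a point maps each neighbourhood of that point onto a neighbourhood of its image. We take a neighbourhood of $(m_0,b_0,0)$ in which $m>-1$ and $b\neq0$. By \eqref{eq:closure}, its image contains $f\Lambda\omega_0|_W$ for some $\omega_0\in C_c^\infty(O)$. This gives a solution of \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:counter} (ii)}
Let $f\in C_c^\infty(W)$ be radial, with $f\geq0$, $\max f=1$ and $\nabla f\neq0$ on $\{0<f<1\}$. Put $\hat x=x/|x|$, $f_i=\hat x_if$ and $\Lambda'=\sum_i\hat x_i\Lambda\hat x_i$. Since $\Lambda$ commutes with the orthogonal group,
\begin{equation}\label{eq:equiv}
\Lambda(\hat x_i\psi)=\hat x_i\Lambda'\psi\qquad\text{for radial }\psi.
\end{equation}
For radial $m$, Lemma~\ref{lem:liouville} therefore gives
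\[
\Lambda_\gamma f_i=\hat x_i(1+m)\bigl(\Lambda'f+\Lambda'(fm)-f\Lambda m\bigr).
\]
So it suffices to solve \eqref{eq:goal} in radial functions, now with $t_0=\zeta\Lambda'f$ and $Tm=\zeta(\Lambda'(f\zeta m)-f\Lambda(\zeta m))$.

We repeat Steps 1--4 in the radial subspaces, taking $S$ and $O$ to be annuli and all auxiliary functions to be radial. All operators commute with the orthogonal group, so the solutions given by Lemma~\ref{lem:solve} are radial by uniqueness. Lemma~\ref{lem:runge} holds for radial functions by averaging. The form of $T$ entered the argument in three further places.

\emph{The symbol \eqref{eq:symbol}.} Since $\sum_i\hat x_i^2=1$, we have $\Lambda'-\Lambda=\frac12\sum_i[\hat x_i,[\Lambda,\hat x_i]]$. This operator has order $-\sigma$, so \eqref{eq:symbol} is unchanged.

\emph{The signs \eqref{eq:sign}.} Take a radial $\beta\geq0$, $\beta\neq0$, supported in $\{1/3<f<1/2\}$. For $x\in S\setminus\supp\beta$,
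\[
T\beta(x)=\int H(x,y)\bigl(f(x)-\hat x\cdot\hat y\,f(y)\bigr)\beta(y)\,dy.
\]
This is positive where $f\geq c_2:=2/3$. If $f(x)=0$, rotate $x$ to the positive $x_1$-axis. Then $T\beta(x)=-K*P(\hat y_1f\beta)(x)$. The Poisson kernel of the unit ball is $c\,(1-|z|^2)^s(|y|^2-1)^{-s}|z-y|^{-n}$ \cite{Riesz}. Comparing $y$ with its reflection in $\{y_1=0\}$, we see that $P(\hat y_1f\beta)$ is odd in the first variable and nonnegative where that variable is positive. The same comparison for $K$ gives $T\beta(x)<0$. By compactness, \eqref{eq:sign} holds for some $c_1\in(0,1/3)$.

\emph{The annihilator in Step 4.} By averaging, it is a radial distribution $\psi$. As before $f\psi=0$, and now $\Lambda'\psi=0$ in $\{f\neq0\}$. By \eqref{eq:equiv} and \eqref{eq:ucpL}, $\hat x_i\psi=0$ for all $i$. Hence $\psi=0$.\qed

\section{Uniqueness from one rough measurement}\label{sec:rough}

For $\phi\in C_c^\infty(W)$ and $\lambda\geq1$ put $\phi_\lambda=\lambda^{-s}\phi\cos(\lambda x_1)$. Then $\norm{\phi_\lambda}_{H^t}\le C\lambda^{t-s}$ for $0\le t\le1$. With $\lambda_k=2^{k^3}$, the function in Theorem~\ref{thm:rough} is $f=\sum_k\chi_{\lambda_k}/k!$, and the series converges uniformly and in $H^s$.

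\begin{lemma}\label{lem:osc}
For every conductivity $\gamma$ and every $\phi\in C_c^\infty(W)$,
\[
\lim_{k\to\infty}k!\,\vev{\Lambda_\gamma f,\phi_{\lambda_k}}=\lim_{k\to\infty}k!\,B_\gamma(f,\phi_{\lambda_k})=\frac12\int\gamma\chi\phi\,dx.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:off}, $B_\gamma(u_f-f,\phi_\lambda)=O(\lambda^{-s})$, so it suffices to compute the second limit. Fix $0<\eps<\min(s,1-s)$. The Cauchy--Schwarz inequality gives $|B_\gamma(u,v)|\le C\norm{u}_{H^{s+\eps}}\norm{v}_{H^{s-\eps}}$. Hence
\[
k!\sum_{j\neq k}\frac{|B_\gamma(\chi_{\lambda_j},\phi_{\lambda_k})|}{j!}\le Ck!\Bigl(\frac{\lambda_{k-1}}{\lambda_k}\Bigr)^\eps+C\sum_{j>k}\frac{k!}{j!}\longrightarrow0.
\]
For the term $j=k$ we substitute $y=x+z/\lambda$ and find
\[
B_\gamma(\chi_\lambda,\phi_\lambda)=\frac12\int K(z)\int a(x)a(x+z/\lambda)\,D_\lambda\chi\,D_\lambda\phi\,dx\,dz,
\]
where $D_\lambda\phi=\phi(x+z/\lambda)\cos(\lambda x_1+z_1)-\phi(x)\cos(\lambda x_1)$. The inner integral is bounded by $C\min(1,|z|^2)$. For fixed $z$ it tends to $(1-\cos z_1)\int\gamma\chi\phi$, by the continuity of translations in $L^1_{\rm loc}$ and the Riemann--Lebesgue lemma. Dominated convergence and $\int K(z)(1-\cos z_1)\,dz=1$ finish the proof.
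\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
By Lemma~\ref{lem:osc}, $a_1=a_2$ a.e.\ in a ball $U\subset\{\chi\neq0\}$. By \eqref{eq:on}, the identity \eqref{eq:final} holds in $U$, and both convolutions in it are analytic. If $a_1\neq a_2$, then $K*(a_1-a_2)\not\equiv0$ in $U$ by Lemma~\ref{lem:ucp}. So $f$ is smooth in a smaller ball $U'$. For $\phi\in C_c^\infty(U')$ we then have
\[
B_1(f,\phi_\lambda)=\int\phi_\lambda(-\Delta)^sf\,dx=O(\lambda^{-s}).
\]
Lemma~\ref{lem:osc} with $\gamma=1$ gives $\int\chi\phi\,dx=0$ for all such $\phi$, which contradicts $\chi\neq0$ in $U'$.
\end{proof}

\end{document}
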